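\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\pFr}{{}'\!Fr}
\newcommand{\para}[1]{\bigskip\noindent(#1)\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par}

\begin{document}
\title{\bf Splitting the Frobenius of $\Dist(G)$\\ with extremal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gros and Kaneda showed that, for a simply connected semisimple group $G$ in
characteristic $p$, the Frobenius endomorphism of the algebra of
distributions has a multiplicative section, by means of which every
$G$-module can be contracted. We give a short proof, the same for all primes
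and all root systems. It uses no quantum groups, no verification of Serre
relations and no Steinberg module. It consists in following the extremal
vectors of a Weyl module from the highest to the lowest.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Fix a prime $p$, and let $G$ be a split, simply connected, semisimple group
over $\Fp$. To twist a $G$-module by Frobenius is to let the algebra of
distributions $\Dist(G)$ act through an endomorphism $\pi$ which divides by
$p$ the exponents of the divided powers. The main theorem of Gros and Kaneda
\cite[(1.4)]{GK1} undoes this operation. It provides a multiplicative linear
map $\phi:\Dist(G)\to\Dist(G)$ with $\pi\circ\phi=\id$ and
\[
E_i^{(n)}\mapsto E_i^{(pn)}\mu_0,\qquad
F_i^{(n)}\mapsto F_i^{(pn)}\mu_0,\qquad
\binom{H_i}{n}\mapsto\binom{H_i}{pn}\mu_0,
\]
where $\mu_0$ is the idempotent projecting onto the weights divisible by $p$.
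Hence $\mu_0M$ is a $G$-module whenever $M$ is one. This extends Littelmann's
contraction \cite{Li}, and gives an equivariant form to the construction by
Kumar and Littelmann \cite{KL} of a Frobenius splitting of the flag variety.

The difficult point is that the $E_i^{(pn)}$ satisfy all the relations
satisfied by the $E_i^{(n)}$. In \cite{GK1} this is deduced from a theorem of
Lusztig on quantum groups at roots of unity \cite[35.1.8]{L}, with a separate
argument for types $\mathrm B$, $\mathrm C$, $\mathrm F_4$ when $p=2$ and for
$\mathrm G_2$ when $p=3$. The positive and negative parts are then joined by an
induction on words, starting from the case of $\mathrm{SL}_2$ \cite{G}. The
versions for modified quantum groups \cite{Mc}, for quantum groups \cite{GK2}
and for reductive groups \cite{GK4} also rest on Lusztig's splitting. Another
route is implicit in Donkin's description of the contraction as
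$((\St\otimes\St\otimes M)^{G_1})^{[-1]}$ \cite[\S2]{GK3}, where $\St$ is the
Steinberg module and $G_1$ the Frobenius kernel. That result is stated with
$\phi$ already at hand, but its proof can be read backwards to construct the
contraction. One then needs the quotient $G/G_1$, the structure of $\St$ over
$G_1$, and an identification of $\St\otimes\St$ with an induced $G_1$-module,
and one must still pass from modules to the algebra.

The proof below needs only Kostant's $\Z$-form and the simple modules of
characteristic $0$. We never determine the relations among the $E_i^{(n)}$. We
show instead that $\pi$ is injective on the algebra generated by the
$E_i^{(pn)}$. An element of the kernel kills the highest vector of a Weyl
module, and it is forced to kill all that can be reached from there by the
$F_j^{(pn)}$. When the highest weight is divisible by $p$, the lowest vector
can be reached in this way. But an element of the positive part which kills the
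lowest vectors of arbitrarily large Weyl modules is zero. After that, $\phi$ is
multiplicative because it is the inverse of a restriction of $\pi$.

The first section proves the theorem, together with the splittings on the
unipotent and Borel parts which enter its statement. The second deduces the
contraction of $G$-modules. Our map is exactly that of \cite{GK1}, so the
geometric applications given there are unchanged and we do not repeat them.

\begin{center}{\bf $1^\circ$ The Frobenius splitting of $\Dist(G)$}\end{center}

Let $T$ be a split maximal torus of $G$, and let $B=UT$ and $B^+=U^+T$ be
opposite Borel subgroups, the roots of $B^+$ being positive. Write $\Lambda$
for the weight lattice, $\alpha_1,\dots,\alpha_\ell$ for the simple roots, $W$
for the Weyl group and $\rho$ for the half sum of the positive roots. Put
\[
D=\Dist(G),\quad D^-=\Dist(U),\quad D^0=\Dist(T),\quad D^+=\Dist(U^+),
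\]
and let $\pi=\Dist(Fr)$ be the algebra endomorphism of $D$ induced by the
Frobenius $Fr$ of $G$. A product of subspaces of $D$ means the span of the
products.

\para{1.1} We first list the classical facts that we use.

\medskip
(a) {\it Generators} (\cite[II.1.12]{J}, \cite[\S26]{H}). The algebra $D$ is the
reduction modulo $p$ of Kostant's form $\cU_\Z$ of the complex enveloping
algebra $\cU$, and is graded by weights. Multiplication
$D^-\otimes D^0\otimes D^+\to D$ is bijective, with $\Dist(B)=D^-D^0$ and
$\Dist(B^+)=D^0D^+$. The algebras $D^+$ and $D^-$ are generated by the divided
powers $E_i^{(n)}$ and $F_i^{(n)}$ of the Chevalley generators, and an
automorphism of $D$ exchanges $E_i^{(n)}$ with $F_i^{(n)}$. For fixed $i$ the
$F_i^{(n)}$, $n\in\N$, are linearly independent. With $H_i=[E_i,F_i]$, the
elements $\binom{H}{\mathbf n}=\prod_i\binom{H_i}{n_i}$,
$\mathbf n\in\N^\ell$, form a basis of $D^0$.

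We regard $D^0$ as an algebra of functions $\Lambda\to\Fp$: the value
$h(\lambda)$ is the scalar by which $h$ acts on vectors of weight $\lambda$, so
that $\binom{H_i}{n}(\lambda)=\binom{\langle\lambda,\alpha_i^\vee\rangle}{n}$.
The function determines $h$, because the matrix $(\binom mn)_{m,n\in\N}$ is
unitriangular.

\medskip
(b) {\it Commutation} (\cite[Lemmas 26.2 and 26.3D]{H}). The algebra $D^0$ is
stable under the translations $h\mapsto h_\nu$, where
$h_\nu(\lambda)=h(\lambda+\nu)$, and
\begin{equation}\label{torus}
hx=xh_\nu\qquad\text{for $h\in D^0$ and $x\in D$ of weight $\nu$.}
\end{equation}
The elements $E_i^{(a)}$ and $F_j^{(b)}$ commute if $i\ne j$, while
\begin{equation}\label{EF}
E_j^{(a)}F_j^{(b)}=\sum_{k=0}^{\min(a,b)}
F_j^{(b-k)}E_j^{(a-k)}\binom{H_j+a-b}{k}.
\end{equation}

(c) {\it Frobenius.} Since $Fr$ raises to the $p$-th power the coordinates on
the root subgroups and on $T$, we have
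\begin{equation}\label{frob}
\pi(E_i^{(pn)})=E_i^{(n)},\qquad \pi(F_i^{(pn)})=F_i^{(n)},\qquad
\pi(h)(\lambda)=h(p\lambda)\quad(h\in D^0).
\end{equation}
For $a\in\Z$ and $0\le r<p$, the identity
$(1+t)^{pa+r}=(1+t^p)^a(1+t)^r$ in $\Fp[[t]]$ gives Lucas's congruences
\begin{equation}\label{lucas}
\binom{pa}{k}\equiv0\ \text{ if }p\nmid k,\qquad
\binom{pa+r}{pn}\equiv\binom an\pmod p.
\end{equation}

(d) {\it Weyl modules.} Let $m\ge1$. The simple $\cU$-module of highest weight
$m\rho$ has all its weights in the convex hull of $W(m\rho)$. Its lowest weight
is $-m\rho$, with multiplicity one; let $v_-$ be a nonzero vector of that
weight. Then $V_\Z=\cU_\Z^+v_-$ is a $\cU_\Z$-stable lattice
\cite[27.1]{H}, and $V(m)=V_\Z\otimes\Fp$ is a $D$-module with the same weight
multiplicities. The annihilator of $v_-$ in $\cU^+$ is the left ideal generated
by the $E_i^{m+1}$ \cite[21.4]{H}. So the surjection $\cU_\Z^+\to V_\Z$,
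$x\mapsto xv_-$, is an isomorphism on each weight space of height at most $m$,
and remains one modulo $p$. Consequently
\begin{equation}\label{faithful}
\text{if $0\ne x\in D^+$, then $xv_-\ne0$ in $V(m)$ for all large $m$.}
\end{equation}

\para{1.2} Let $S^+\subseteq D^+$ and $S^-\subseteq D^-$ be the unital
subalgebras generated by the $E_i^{(pn)}$ and by the $F_i^{(pn)}$
respectively. Put
\[
\mu_0=\prod_i(1-H_i^{p-1}),\qquad S^0=\mu_0D^0,\qquad C=S^0S^+.
\]
The element $\mu_0$ is the characteristic function of $p\Lambda$, and $S^0$
consists of the elements of $D^0$ supported on $p\Lambda$. By \eqref{frob},
$\pi(\mu_0)=1$ and $\pi$ is injective on $S^0$. The weights of $S^\pm$ lie in
$p\Lambda$. Hence, by \eqref{torus}, $\mu_0$ commutes with $S^\pm$, and $C$ is
stable under left multiplication by $D^0$ and by $S^+$. In particular $C$ is an
algebra with unit $\mu_0$.

\begin{stmt}{Lemma}
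For every $j$ and every $b\in\N$ one has
$C\,F_j^{(pb)}\subseteq\sum_{n\in\N}F_j^{(pn)}C$.
\end{stmt}

\pf Call the right side $N$. It contains $F_j^{(pb)}\mu_0$, and
$CF_j^{(pb)}=CF_j^{(pb)}\mu_0$. So it is enough to show that $N$ is stable
under left multiplication by $D^0$ and by the $E_i^{(pa)}$. For $D^0$, and for
$i\ne j$, this is immediate from (1.1)(b). For $i=j$, note that the function
$\binom{H_j+pa-pn}{k}$ vanishes on $p\Lambda$ unless $p\mid k$, by
\eqref{lucas}. Thus for $c=\mu_0c\in C$ formula \eqref{EF} becomes
\[
E_j^{(pa)}F_j^{(pn)}c=\sum_{k=0}^{\min(a,n)}F_j^{(pn-pk)}\cdot
E_j^{(pa-pk)}\binom{H_j+pa-pn}{pk}c,
\]
which lies in $N$.\eop

\begin{stmt}{Proposition}
The map $\pi$ restricts to isomorphisms of algebras $S^\pm\to D^\pm$. Their
inverses are therefore algebra endomorphisms $\pFr^\pm$ of $D^\pm$, with images
$S^\pm$, such that $E_i^{(n)}\mapsto E_i^{(pn)}$ and
$F_i^{(n)}\mapsto F_i^{(pn)}$.
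\end{stmt}

\pf By \eqref{frob}, $\pi(S^\pm)=D^\pm$. In view of the automorphism
exchanging $E_i^{(n)}$ and $F_i^{(n)}$, it remains to prove injectivity on
$S^+$. Let $m$ be a positive multiple of $p$, and put
\[
K=C\cap\ker\pi,\qquad Z=\{v\in V(m)\mid Kv=0\}.
\]

(i) {\it $Z$ contains the vectors of weight $m\rho$.} Write $y\in K$ as
$h+y'$, where $h\in S^0$ and $y'\in C$ is a sum of terms of weights $>0$. By
\eqref{frob}, $\pi(y')$ is also a sum of terms of weights $>0$. Therefore
$\pi(h)=0$, whence $h=0$. So $y=y'$ kills the highest weight space.

\smallskip
(ii) {\it $Z$ is stable under every $F_j^{(pb)}$.} Let $y\in K$. By the Lemma,
\[
yF_j^{(pb)}=\sum_nF_j^{(pn)}y_n\qquad\text{with }y_n\in C.
\]
Applying $\pi$ gives $0=\sum_nF_j^{(n)}\pi(y_n)$, with $\pi(y_n)\in D^0D^+$. By
the triangular decomposition each $\pi(y_n)$ is zero, that is, $y_n\in K$.
Hence $yF_j^{(pb)}v=0$ for every $v\in Z$.

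\smallskip
(iii) {\it $Z$ contains $v_-$.} By (i) we can choose a nonzero $v\in Z$ of
weight $\eta\in W(m\rho)$, with $\eta$ minimal. Suppose that
$n=\langle\eta,\alpha_j^\vee\rangle>0$ for some $j$. For $k>0$ the element
$\eta+k\alpha_j$ is longer than $\eta$, hence than $m\rho$, so it is not a
weight of $V(m)$. Thus $E_j^{(k)}v=0$, and \eqref{EF} gives
\[
E_j^{(n)}F_j^{(n)}v=\binom nn v=v.
\]
So $F_j^{(n)}v$ is a nonzero vector of weight $\eta-n\alpha_j\in W(m\rho)$. As
$\eta\in p\Lambda$, we have $p\mid n$, and this vector lies in $Z$ by (ii). This
contradicts the minimality of $\eta$. Hence $\eta$ is antidominant, so
$\eta=-m\rho$ and $v_-\in Z$.

\smallskip
Now let $x\in S^+$ satisfy $\pi(x)=0$. Then $x\mu_0=\mu_0x\in K$, and so
$xv_-=x\mu_0v_-=0$ in $V(m)$. As $m$ can be taken arbitrarily large,
\eqref{faithful} gives $x=0$.\eop

\para{1.3} Let $\pFr^0$ be the linear endomorphism of $D^0$ with
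$\binom{H}{\mathbf n}\mapsto\binom{H}{p\mathbf n}$. For $\lambda\in\Lambda$
define $\lambda^1\in\Lambda$ by
$\langle\lambda^1,\alpha_i^\vee\rangle
=\lfloor\langle\lambda,\alpha_i^\vee\rangle/p\rfloor$. By \eqref{lucas},
\begin{equation}\label{zero}
\pFr^0(h)(\lambda)=h(\lambda^1).
\end{equation}

\begin{stmt}{Corollary}
The maps $\pFr^0\otimes\pFr^+$ and $\pFr^-\otimes\pFr^0$ are algebra
endomorphisms of $\Dist(B^+)$ and of $\Dist(B)$.
\end{stmt}

\pf By \eqref{zero}, $\pFr^0$ is an algebra homomorphism and
$\pFr^0(h_\nu)=\pFr^0(h)_{p\nu}$. Since $\pFr^\pm$ multiplies weights by $p$,
the rule \eqref{torus} is preserved. This rule determines the products of
$D^0D^+$ and $D^-D^0$ from those of the factors.\eop

\para{1.4} Define a linear map $\phi:D\to D$ by
\[
\phi(fhe)=\pFr^-(f)\;\pFr^0(h)\;\pFr^+(e)\;\mu_0
\qquad(f\in D^-,\ h\in D^0,\ e\in D^+).
\]
The idempotent $\mu_0$ commutes with the three factors, so it may equally be
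placed after each of them, as in \cite[(1.4)]{GK1}.

\begin{stmt}{Theorem}
The map $\phi$ is multiplicative and $\Dist(Fr)\circ\phi=\id_{\Dist(G)}$. It is
an isomorphism from $\Dist(G)$ onto $A=S^-S^0S^+$, which is an algebra with
unit $\mu_0$.
\end{stmt}

\pf We have $\pi\circ\pFr^\pm=\id$ by construction, $\pi\circ\pFr^0=\id$ by
\eqref{frob} and \eqref{zero}, and $\pi(\mu_0)=1$. Hence $\pi\circ\phi=\id$.
The same two formulas give $h=\pFr^0(\pi(h))\mu_0$ for $h\in S^0$, so the image
of $\phi$ is all of $A=S^-C$. Therefore $\pi|_A:A\to D$ is bijective, with
inverse $\phi$.

Repeated use of the Lemma gives $CS^-\subseteq S^-C$. So $A$ is closed under
multiplication, and $\mu_0$ is its unit. Thus $\pi|_A$ is an isomorphism of
algebras, and so is its inverse.\eop

\para{1.5} {\it Remarks.} (i) The proof applies to any split connected
reductive group, with $\Lambda$ the character group of $T$, and so also gives
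the splitting theorem of \cite{GK4}. One uses a basis of the cocharacter
lattice instead of the simple coroots to define $\binom{H}{\mathbf n}$, $\mu_0$
and $\lambda^1$. One also takes $m$ divisible by $2p$, so that
$m\rho\in p\Lambda$. Nothing else changes.

(ii) The computation in the Lemma is known. It is the rank one observation of
\cite{G} (compare \cite[Prop.~3.4]{Mc}), in the form it takes in
\cite[(1.3)]{GK4}. Step (ii) of the Proposition is akin to the step in the proof
of Serre's theorem where the positive relations are shown to be stable under the
lowering operators \cite[18.3]{H}. The passage from one extremal vector to the
next in step (iii) is classical. What we have not seen elsewhere is the use of
these two steps, with \eqref{faithful}, in place of Lusztig's theorem.

\begin{center}{\bf $2^\circ$ Contraction of $G$-modules}\end{center}

\noindent(2.1)\ Let $\Bbbk$ be an algebraically closed field of characteristic
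$p$, and extend $\pi$ and $\phi$ linearly to $\Dist(G_\Bbbk)=D\otimes\Bbbk$.
Rational $G_\Bbbk$-modules are the same thing as locally finite
$\Dist(G_\Bbbk)$-modules which are direct sums of weight spaces indexed by
$\Lambda$ \cite[II.1.20]{J}. The Frobenius twist $M^{[1]}$ of such a module $M$
is its pullback by $\pi$.

\begin{stmt}{Corollary}
For every $G_\Bbbk$-module $M$, the action through $\phi$ makes
$\mu_0M=\bigoplus_{\lambda\in\Lambda}M_{p\lambda}$ a $G_\Bbbk$-module $M^\phi$,
whose space of weight $\lambda$ is $M_{p\lambda}$. The functor
$M\mapsto M^\phi$ is exact, and $(M^{[1]})^\phi=M$.
\end{stmt}

\pf By the Theorem, $\mu_0M$ is a unital module over $\Dist(G_\Bbbk)$, and it is
locally finite because $M$ is. By \eqref{zero}, $\phi(h)$ acts on
$M_{p\lambda}$ by the scalar $h(\lambda)$, for all $h\in D^0$. This proves the
first assertion. Exactness holds because $\mu_0$ is idempotent, and the last
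assertion follows from $\pi\circ\phi=\id$.\eop

\end{document}
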